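\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\IQP}{\mathcal{I}_n}
\newcommand{\CT}{\mathcal{T}_{n,L}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Zh}{\widehat{Z}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Average-Case Hardness of Random Quantum Circuits\\ with Discrete Gates Under ETH}
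\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the output probability of a random quantum circuit is hard to compute when its gates come from a fixed finite set. The known worst-case-to-average-case reductions for random circuits interpolate along a curve of gates, so they do not apply to such circuits. We prove the following results for every constant $\epsilon>0$.
\begin{description}
\item[IQP Circuits.] Under the randomized Exponential Time Hypothesis (ETH), no polynomial-time algorithm estimates the output probability to additive error $(\epsilon/5)4^{-n}$ on an $\epsilon$ fraction of the $n$-qubit Ising-type IQP circuits of [Bremner, Montanaro, and Shepherd; PRL16].
\item[Clifford+$T$ Circuits.] Under the same hypothesis, no polynomial-time algorithm computes the exact output probability on an $\epsilon$ fraction of the circuits that alternate uniformly random Clifford operators with layers of $T$ gates. This holds for every polynomial number of layers.
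\item[Worst-to-Average Reduction.] An oracle for either task gives the parity of the number of $k$-cliques in every $m$-vertex graph in time $O(m^c)$, where $c$ is independent of $k$.
\end{description}
The main tool is \emph{colorful subgraph counting}. We show that adding suitable $CZ$ and $Z$ gates to a typical circuit writes a colorful subgraph count into one $2$-adic digit of its amplitude. We recover that digit by list decoding, and we identify the correct entry of the list with the downward self-reduction of [Hirahara and Shimizu; SODA21].
\end{abstract}

\tableofcontents

\section{Introduction}
A quantum sampling experiment runs a randomly chosen circuit, so the case for its classical hardness rests on average-case complexity. The standard argument \cite{AA13,BMS16} converts a classical sampler into an algorithm that, with a SAT oracle, estimates the output probabilities of a constant fraction of circuits. It then appeals to a conjecture that this estimation is $\#\mathsf{P}$-hard. These conjectures are unproved. The main evidence for them is a line of reductions showing that output probabilities are hard on average to compute exactly or with very small error \cite{BFNV19,Mov23,HHB20,BFLL21,KMM21,Kro22,BDFH24}.

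These reductions move the gates along a curve and interpolate a polynomial, which requires a continuous supply of gates. However, several of the original conjectures concern a fixed finite gate set, and fault-tolerant computers also use such sets. For the standard discrete ensembles it has been open, to the best of our knowledge, whether any worst-case assumption makes even the \emph{exact} output probability hard on average. See the survey \cite{HE23} for a discussion.

We answer this question affirmatively for two ensembles. For an $n$-qubit circuit $C$, write $p(C)=|\langle 0^n|C|0^n\rangle|^2$. Let $\omega=e^{i\pi/4}$, $T=\mathrm{diag}(1,\omega)$, and $CS=\mathrm{diag}(1,1,1,i)$.

\begin{definition}[Random IQP Circuit $\IQP$]
Choose independent uniform $v_i\in\Z_8$ for $i\in[n]$ and $w_{ij}\in\Z_4$ for $i<j$. The circuit applies a Hadamard gate to every qubit, then $\prod_i T_i^{v_i}\prod_{i<j}CS_{ij}^{w_{ij}}$, and then a Hadamard gate to every qubit again.
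\end{definition}

This is the Ising ensemble of Bremner, Montanaro, and Shepherd \cite{BMS16}.\footnote{They use spins $\pm1$, the base $e^{i\pi/8}$, and uniform weights in $\{0,\dots,7\}$. Substituting $1-2x_i$ for the spins gives $\IQP$ up to a global phase.} They conjectured that it is $\#\mathsf{P}$-hard to approximate $p(C)$ within relative error $1/4+o(1)$ on a $1/24$ fraction of the circuits. Our first result gives hardness on every constant fraction, at a higher precision.

\begin{theorem}[Average-Case Hardness of IQP Circuits]\label{thm:iqp}
Assume the randomized ETH, and let $\epsilon>0$ be a constant. No randomized polynomial-time algorithm estimates $p(C)$ to additive error $(\epsilon/5)4^{-n}$ with probability at least $\epsilon$ over $C\sim\IQP$ and its coins, for all sufficiently large $n$.
\end{theorem}

IQP circuits are not universal. Our second ensemble uses the universal gate set Clifford+$T$ and may be arbitrarily deep. Let $L=L(n)\ge1$ be polynomially bounded and efficiently computable.

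\begin{definition}[Random Clifford+$T$ Circuit $\CT$]
Let $h=\lfloor n/2\rfloor$, and let $T_{[h]}$ apply $T$ to each of the first $h$ qubits. The circuit is $V_LT_{[h]}V_{L-1}\cdots T_{[h]}V_0$, where $V_0,\dots,V_L$ are independent uniform $n$-qubit Clifford operators, given by their tableaux.
\end{definition}

\begin{theorem}[Average-Case Hardness of Clifford+$T$ Circuits]\label{thm:ct}
Assume the randomized ETH, and let $\epsilon>0$ be a constant. No randomized polynomial-time algorithm outputs $p(C)$ with probability at least $\epsilon$ over $C\sim\CT$ and its coins, for all sufficiently large $n$.
\end{theorem}

Both theorems come from the following unconditional reduction. We call a randomized oracle \emph{$\epsilon$-correct} if, for all large $n$, it outputs $p(C)$ with probability at least $\epsilon$ over a random $n$-qubit circuit $C$ and its coins.

\begin{theorem}[Worst-Case-to-Average-Case Reduction]\label{thm:main}
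For each of the ensembles $\IQP$ and $\CT$ there is a constant $c$ with the following property. For all constants $k\ge4$ and $\epsilon>0$, there is a randomized $O(m^c)$-time algorithm that, given any $\epsilon$-correct oracle, computes with probability $2/3$ the parity of the number of $k$-cliques in any $m$-vertex graph, for all large $m$.
\end{theorem}

The reduction is black-box. Hence a polynomial-time algorithm with a SAT oracle for either task would compute the parity of $k$-cliques with a SAT oracle, in a time whose exponent does not depend on $k$.

We do not prove the conjecture of \cite{BMS16}, and we claim no hardness of sampling. Our lower bounds rest on ETH rather than on $\#\mathsf{P}$-hardness, and the error in Theorem~\ref{thm:iqp} is of order $4^{-n}$ where the conjecture needs $2^{-n}$. Our proof also does not cover the other ensemble of \cite{BMS16}, which is given by random cubic polynomials, or circuits of random local gates with a constant density of $T$ gates.

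\section{Overview of Our Proof Techniques}
Hirahara and Shimizu \cite{HS21} showed that colorful subgraph counting is a convenient source of average-case hardness, for two reasons. The count is linear in each color class of edges. It also has a downward self-reduction, which can tell a correct answer from a wrong one with few queries. We find such a count inside an amplitude and then use both properties.

\subsection{Colorful Subgraphs Inside an Amplitude}
In both ensembles the amplitude is, up to scaling, a sum $Z=\sum_x\omega^{Q(x)}$ over a binary vector space. Adding $CZ$ and $Z$ gates multiplies the summand by $(-1)^{q(x)}$ for a quadratic polynomial $q$. We call this a \emph{twist}. A twisted random circuit is still a random circuit, however structured $q$ is.

We expand $Z$ in powers of the prime $1-\omega$ of $\Z[\omega]$. For every edge $e$ of a cubic pattern graph $H$, we encode the input edges of color $e$ in a polynomial $q_e$. We then take the alternating sum of $Z$ over the $2^{|E(H)|}$ twists that these polynomials generate. For the right encoding, the leading digit of this sum is the parity of the number of colorful copies of $H$ (Theorem~\ref{thm:digit}).

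The difficulty is that the random gates of the circuit also contribute to this digit, and we cannot remove them. We therefore adapt the encoding to the circuit. We compute a basis, which we call a \emph{frame}, and give its vectors the weights $0$, $2/3$, $1$, and $4/3$. With these weights, the random gates contribute only a nonzero determinant to the leading digit. Frames are the main new ingredient of this paper.

\subsection{Tolerating a Small Success Probability}
The oracle returns $|Z|^2$ rather than $Z$, and it may be wrong on $99\%$ of the circuits. So we cannot evaluate the alternating sum directly. However, every other term of the sum ignores some color class. Such terms are the cylinder functions of multiparty communication complexity, and repeated use of the Cauchy--Schwarz inequality removes them \cite{BNS92,VW08}.

We place many instances side by side and switch their color classes on and off at random. This gives a noisy Hadamard encoding of the vector of their answers. The Goldreich--Levin algorithm \cite{GL89} then returns a short list containing that vector (Proposition~\ref{prop:list}).

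\subsection{Identifying the Correct Answer by a Selector}
To choose from the list, we follow \cite{HS21}. An instance of size $m$ is a sum of constantly many instances of size $m/2$, and these lie on a low-degree curve. We list-decode the count along the curve and compute it recursively at one random point. That value eliminates all wrong candidates.

\subsection{Related Work}
\paragraph*{Average-Case Hardness of Output Probabilities.}
Aaronson and Arkhipov \cite{AA13} proved that exact Gaussian permanents are $\#\mathsf{P}$-hard on average. Bouland, Fefferman, Nirkhe, and Vazirani \cite{BFNV19} and Movassagh \cite{Mov23} treated Haar-random gates, and later work increased the tolerated error \cite{BFLL21,KMM21,Kro22,BDFH24}. Haferkamp et al.\ \cite{HHB20} treated commuting circuits with continuous angles. The recent reductions of \cite{Mar26,MK26} also use continuous gates, and \cite{MK26} points out that its guarantee need not survive discretization. These works obtain $\#\mathsf{P}$-hardness, which is stronger than our conclusion. For discrete IQP circuits, the closest result we know is by Dalzell, Harrow, Koh, and La Placa \cite{DHKL20}, in whose reduction only part of the circuit is random.

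\paragraph*{Average-Case Subgraph Counting.}
Worst-case-to-average-case reductions for clique counting are due to Goldreich and Rothblum \cite{GR18} and to Boix-Adser\`a, Brennan, and Bresler \cite{BBB19}. We use the binary expansion technique of \cite{BBB19}. Section~\ref{sec:selector} adapts the protocol of \cite{HS21}, which is a variant of the sum-check protocol \cite{LFKN92}. For triangles, reductions that tolerate a small advantage appear in \cite{HS23,CMS26}.

\paragraph*{Counting Modulo Powers of Two.}
Curticapean and Xia \cite{CX15} used discrete derivatives to find colorful subgraph counts in the low binary digits of worst-case permanents. This suggested looking at the digits of an amplitude. Our divisibility argument is a weighted form of the one behind the Ax--Katz theorem \cite{Ax64}. The normal form in Lemma~\ref{lem:normal} is standard in the synthesis of CNOT+$T$ circuits \cite{CH17}.

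\subsection{Organization}
Section~\ref{sec:defs} fixes notation. Section~\ref{sec:digit} defines frames and locates the colorful count, and Section~\ref{sec:frames} constructs frames for both ensembles. Section~\ref{sec:list} gives the list decoder. Section~\ref{sec:selector} gives the selector and proves Theorems~\ref{thm:main}, \ref{thm:ct}, and \ref{thm:iqp}, in this order.

\section{Formal Definitions}\label{sec:defs}
\paragraph*{Hypothesis and Computational Model.}
The randomized ETH states that, for some $\delta>0$, no randomized $O(2^{\delta n})$-time algorithm decides 3SAT on $n$ variables. In both ensembles $p(C)\in\Q(\sqrt2)$, and an exact answer is a pair of rationals. Both ensembles are uniform distributions on finite sets. They can be sampled efficiently \cite{KS14}, up to an exponentially small error that we ignore.

\paragraph*{Valuation.}
Let $\varpi=1-\omega$. This is the only prime of $\Z[\omega]$ above $2$, and its residue field is $\F_2$. Let $\val$ be the valuation with $\val\varpi=1$. Then $\val(i-1)=\val\sqrt2=2$ and $\val2=4$. Complex conjugation preserves $\val$, and nonzero elements of $\Q(\sqrt2)$ have even valuation. A sum of elements of valuation at least $D$ has valuation exactly $D$ if and only if an odd number of them do.

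\begin{lemma}\label{lem:trace}
Let $y\in\Q(\omega)$ be nonzero. If $\val y$ is odd, then $\val(y+\bar y)=\val y+1$. If $\val y$ is even, then $\val(y+\bar y)\ge\val y+2$.
\end{lemma}
\begin{proof}
Write $y=\alpha+\beta\varpi$ with $\alpha,\beta\in\Q(\sqrt2)$. Since $\val\alpha$ is even and $\val(\beta\varpi)$ is odd, $\val y$ is the smaller of the two. Now $y+\bar y=2\alpha+\beta(2-\sqrt2)$, and these terms have valuations $\val\alpha+4$ and $\val(\beta\varpi)+1$.
\end{proof}

\paragraph*{Ising Forms.}
An \emph{Ising form} on $\F_2^N$ is a function $Q(x)=\sum_iv_ix_i+2\sum_{i<j}w_{ij}x_ix_j \bmod 8$, where the $x_i$ are read as integers $0$ and $1$. Its \emph{matrix} is the symmetric matrix $M$ over $\F_2$ with $M_{ii}=v_i$ and $M_{ij}=w_{ij}$ modulo $2$. Over $\F_2$, define $\ip{f}{f'}=f^\top Mf'$ and
\[
\tau(f,f',f'')=\sum_{p}\bigl(f_pf'_p(Mf'')_p+f_pf''_p(Mf')_p+f'_pf''_p(Mf)_p\bigr).
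\]

\paragraph*{Circuits and Twists.}
To a circuit $C$ we attach an Ising form $Q$, a subspace $A\subseteq\F_2^N$ of dimension $\nu$, and an integer $E$. They are computable in polynomial time and satisfy
\[
p(C)=2^{-E}|Z(C)|^2,\qquad Z(C)=\sum_{x\in A}\omega^{Q(x)}.
\]
Some coordinates are called \emph{twistable}. Let $q$ be a polynomial over $\F_2$ of degree at most two in these coordinates, with $q(0)=0$. The \emph{twist} $C^q$ is a circuit of the same ensemble in which $Q$ is replaced by $Q+4q$, while $A$, $M$, and $E$ are unchanged. Twisting is an action of the additive group of these polynomials.

For $\IQP$, we take $A=\F_2^n$, $E=2n$, and the form $Q$ given by $(v,w)$. Every coordinate is twistable, and a twist adds $4$ to some $v_i$ and $2$ to some $w_{ij}$.

For $\CT$, let $N=hL$. For $\xi=(\xi_1,\dots,\xi_L)\in(\F_2^h)^L$, let $\Pi_{\xi_l}$ project the first $h$ qubits onto $|\xi_l\rangle$, and put
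\[
\amp(\xi)=\langle0^n|V_L\Pi_{\xi_L}V_{L-1}\cdots\Pi_{\xi_1}V_0|0^n\rangle .
\]
Then $\langle0^n|C|0^n\rangle=\sum_\xi\omega^{|\xi|}\amp(\xi)$, where $|\xi|$ is the Hamming weight. The vector $\amp$ is obtained from a stabilizer state by postselection. Unless it is zero, it is therefore supported on an affine space $\xi^*+A$, and there it equals a constant times $i^{\text{linear}}(-1)^{\text{quadratic}}$. This description, and the squared modulus $2^{-E}$ of the constant, are computable in polynomial time \cite{DD03,AG04}.

Take $\xi^*$ to be the lexicographically first point of the support, and substitute $\xi=\xi^*\oplus x$. This gives an Ising form with all $v_i$ odd and all $w_{ij}$ even, so $M=I$. The $h$ coordinates of the first layer are twistable. The twist multiplies $V_0$ on the left by the diagonal Clifford operator $(-1)^{q(\xi_1\oplus\xi_1^*)}$. If $\amp$ is zero, we attach no data to $C$ and never twist it.

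\paragraph*{Colorful Subgraph Counting.}
A \emph{pattern} is a connected simple graph $H$ that may also have \emph{pendant} edges, which have only one endpoint. An \emph{instance} $Y$ of size $m$ over a field assigns to every edge $e$ an array $Y_e$ indexed by $[m]^e$. This is a matrix for an ordinary edge and a vector for a pendant one. Define
\[
\Col_H(Y)=\sum_{\phi:V(H)\to[m]}\ \prod_{e\in E(H)}Y_e[\phi|_e].
\]
Over $\F_2$, this is the parity of the number of colorful copies of $H$. A pattern is \emph{cubic} if every vertex lies on exactly three edges.

For $k\ge4$ and $\ell\ge0$ we define a cubic pattern $H_{k,\ell}$. Replace each vertex of $K_k$ by a cycle of length $k-1$, with one original edge at each cycle vertex. Subdivide one cycle edge $\ell$ times, and attach a pendant edge to each of the $\ell$ new vertices. The pattern has $k(k-1)+\ell$ vertices and $3k(k-1)/2+2\ell$ edges. An instance of $\Col_{K_k}$ becomes an instance of $\Col_{H_{k,\ell}}$ with the same size and value if we put identity matrices on the cycles and all-ones vectors on the pendant edges.

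\paragraph*{Two Known Tools.}
The first is the complex-valued form of the inequality of \cite{BNS92}; see also \cite{VW08}. It follows from $d$ applications of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:cs}
Let $F,u_1,\dots,u_d$ be functions of $c=(c_1,\dots,c_d)$ with values in the complex unit disc, where $u_e$ does not depend on $c_e$. Let $c,c^0,c^1$ be independent and uniform on a finite product set. For $\iota\in\{0,1\}^d$, put $c^\iota=(c_1^{\iota_1},\dots,c_d^{\iota_d})$. Then
\[
\Bigl|\E_c F(c)\prod_eu_e(c)\Bigr|^{2^d}\le\E_{c^0,c^1}\prod_{\iota\in\{0,1\}^d}\mathcal{C}^{|\iota|}F(c^\iota),
\]
where $\mathcal{C}$ denotes complex conjugation.
\end{lemma}

\begin{lemma}[Goldreich and Levin \cite{GL89}]\label{lem:gl}
Suppose that an oracle answers each query $y\in\F_2^\Lambda$ with an independent random number in $[-1,1]$ of mean $W(y)$. In time $\poly(\Lambda,1/\gamma,\log(1/\eta))$ one can output a list that, with probability $1-\eta$, contains every $s$ with $\E_y[W(y)(-1)^{s\cdot y}]\ge\gamma$.
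\end{lemma}

\section{Colorful Subgraph Counting Inside an Amplitude}\label{sec:digit}
\subsection{Step 1: Expand the Amplitude in an Arbitrary Basis}
For $y\in\{0,1\}^\nu$ and $U\subseteq[\nu]$, write $y_U=\prod_{i\in U}y_i$.

\begin{lemma}\label{lem:normal}
Let $f_1,\dots,f_\nu$ be a basis of $A$. There are integers $c_U$ such that
\[
Q\Bigl(\bigoplus_iy_if_i\Bigr)\equiv\sum_{1\le|U|\le3}2^{|U|-1}c_Uy_U\pmod 8 .
\]
Modulo $2$, they satisfy $c_{\{i\}}\equiv\ip{f_i}{f_i}$, $c_{\{i,j\}}\equiv\ip{f_i}{f_j}$, and $c_{\{i,j,l\}}\equiv\tau(f_i,f_j,f_l)$.
\end{lemma}
\begin{proof}
Let $x=\bigoplus_i y_if_i$. Let $S_{p,t}$ be the $t$-th elementary symmetric polynomial in the bits $y_i(f_i)_p$, $i\in[\nu]$. Then $x_p\equiv S_{p,1}-2S_{p,2}+4S_{p,3}\pmod8$, and hence
\[
2x_px_{p'}\equiv2S_{p,1}S_{p',1}+4(S_{p,2}S_{p',1}+S_{p,1}S_{p',2})\pmod 8.
\]
Substitute these into $Q$ and use $y_i^2=y_i$. The resulting polynomial has the stated form. Modulo $2$, we obtain
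\begin{align*}
c_{\{i\}}&\equiv\sum_pv_p(f_i)_p,\qquad
c_{\{i,j\}}\equiv\sum_pv_p(f_i)_p(f_j)_p+\sum_{p\ne p'}w_{pp'}(f_i)_p(f_j)_{p'},\\
c_{\{i,j,l\}}&\equiv\sum_pv_p(f_i)_p(f_j)_p(f_l)_p\\
&\quad+\sum_{p\ne p'}w_{pp'}\bigl((f_i)_p(f_j)_p(f_l)_{p'}+(f_i)_p(f_l)_p(f_j)_{p'}+(f_j)_p(f_l)_p(f_i)_{p'}\bigr),
\end{align*}
where $w_{p'p}=w_{pp'}$. These are the claimed values.
\end{proof}

Put $\theta_U=\omega^{2^{|U|-1}c_U}-1$. Then
\begin{equation}\label{eq:expand}
\omega^{Q}=\prod_U(1+\theta_Uy_U),\qquad
\val\theta_U\ \begin{cases}=2^{|U|-1}&\text{if $c_U$ is odd},\\ \ge2^{|U|}&\text{if $c_U$ is even}.\end{cases}
\end{equation}
Multiply out the product and sum over $y$. A family $\mathcal F$ of sets $U$ contributes $2^{\nu-|\bigcup\mathcal F|}\prod_{U\in\mathcal F}\theta_U$. Since $\val\theta_U\ge|U|$, every contribution has valuation at least $\nu$. Thus
\[
\Zh(C):=Z(C)/\varpi^\nu\in\Z[\omega],\qquad |\Zh(C)|^2=2^E(2-\sqrt2)^{-\nu}\,p(C)\in\Z[\sqrt2].
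\]

\subsection{Step 2: Choose the Basis and the Twists}
Let $\mu=\lfloor n^{1/3}\rfloor$. We call an element $g\in[\mu]$ a \emph{gadget}, and we call $(g,1),(g,2),(g,3)$ its \emph{legs}.

\begin{definition}[Frame]\label{def:frame}
An \emph{$r$-frame} is a basis of $A$ that consists of vectors $a_\alpha,b_\alpha$ for every leg $\alpha$, vectors $z_1,z_2,\dots$, and vectors $\rho_1,\dots,\rho_r$, such that the following hold.
\begin{enumerate}
\item[(F1)] For all $\alpha,\beta,i$, we have $\ip{b_\alpha}{b_\beta}=\ip{b_\alpha}{z_i}=0$. Also $\ip{a_\alpha}{b_\beta}=1$ if and only if $\alpha=\beta$.
\item[(F2)] The matrix $(\ip{z_i}{z_j})_{i,j}$ is nonsingular.
\item[(F3)] For distinct legs, $\tau(b_\alpha,b_\beta,b_\gamma)=1$ if and only if $\alpha,\beta,\gamma$ belong to one gadget.
\item[(F4)] The coefficients $y_\alpha$ of $a_\alpha$ and $\lambda_j$ of $\rho_j$ in a vector $x\in A$ are linear forms in the twistable coordinates of $x$.
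\end{enumerate}
\end{definition}

Being a frame depends only on $(A,M)$, so it is preserved by twists.

Fix an $r$-frame and a cubic pattern $H$ with $d$ edges, of which at least $r$ are pendant. Let $Y$ be an instance over $\F_2$ of size $m\le\mu/|V(H)|$. Assign a distinct gadget to every pair $(i,s)\in V(H)\times[m]$. Name its three legs $(i,s,e)$, where $e$ ranges over the edges at $i$. Put $\lambda_j=1$ for $j>r$, and define
\[
q_e=\begin{cases}
\sum_{s,s'}Y_e[s,s']\,y_{(i,s,e)}\,y_{(i',s',e)}&\text{if $e=\{i,i'\}$},\\[2pt]
\lambda_j\sum_sY_e[s]\,y_{(i,s,e)}&\text{if $e=\{i\}$ is the $j$-th pendant edge}.
\end{cases}
\]
By (F4), we may twist by these polynomials. For $I\subseteq E(H)$, let $q_I=\sum_{e\in I}q_e$.

\begin{theorem}\label{thm:digit}
Let $D=4d-2|V(H)|-r$ and
\[
\Delta=\sum_{I\subseteq E(H)}(-1)^{d-|I|}\,\Zh(C^{q_I}).
\]
Then $\val\Delta\ge D$, with equality if and only if $\Col_H(Y)=1$.
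\end{theorem}
\begin{proof}
We have $\varpi^\nu\Delta=\sum_{x\in A}\omega^{Q(x)}\prod_e\bigl((-1)^{q_e(x)}-1\bigr)$. Write $x$ in the frame and expand $\omega^Q$ by \eqref{eq:expand}. Also expand
\[
(-1)^{q_e}-1=\sum_{S_e\ne\emptyset}(-2)^{|S_e|}\prod_{\mathfrak m\in S_e}\mathfrak m ,
\]
where $S_e$ ranges over the nonempty sets of monomials of $q_e$. A \emph{term} is a choice of a family $\mathcal F$ and of a set $S_e$ for every $e$. A basis vector is \emph{covered} once for each set of $\mathcal F$ and each chosen monomial in which it occurs. After summing over $x$, the term has valuation
\begin{equation}\label{eq:termval}
\sum_{U\in\mathcal F}\val\theta_U+4\sum_e|S_e|+4\cdot\#\{\text{uncovered basis vectors}\}.
\end{equation}

\emph{Weights.} Put $\wt(a_\alpha)=2/3$, $\wt(b_\alpha)=4/3$, $\wt(z_i)=1$, and $\wt(\rho_j)=0$, and extend $\wt$ additively to sets and monomials. The whole basis has weight $\nu-r$. We claim that $\val\theta_U\ge\wt(U)$ for all $U$. We check this using Lemma~\ref{lem:normal} and \eqref{eq:expand}.
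\begin{itemize}
\item A singleton of weight more than $1$ is some $\{b_\alpha\}$. Its coefficient $c_U$ is even by (F1), so $\val\theta_U\ge2>4/3$.
\item A pair of weight more than $2$ is $\{b_\alpha,b_\beta\}$ or $\{b_\alpha,z_i\}$. Its coefficient is even by (F1), so $\val\theta_U\ge4>8/3$.
\item Every other set has $\wt(U)\le2^{|U|-1}\le\val\theta_U$.
\end{itemize}
Equality requires that $\wt(U)=2^{|U|-1}$ and that $c_U$ is odd. By (F1) and (F3), it holds exactly for the following \emph{tight} sets:
\[
\{z_i\}\text{ with }\ip{z_i}{z_i}=1,\qquad\{z_i,z_j\}\text{ with }\ip{z_i}{z_j}=1,\qquad\{a_\alpha,b_\alpha\},\qquad\{b_{(g,1)},b_{(g,2)},b_{(g,3)}\}.
\]

All monomials of $q_e$ have the same weight $\wt_e$, which is $2/3$ times the number of endpoints of $e$. As $H$ is cubic, $\sum_e\wt_e=2|V(H)|$. Split the cost $4$ of each chosen monomial into $\wt_e$ and $4-\wt_e$. Then \eqref{eq:termval} is at least
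\[
(\nu-r)+\sum_e(4-\wt_e)=\nu+D .
\]
Equality holds if and only if every set of $\mathcal F$ is tight, every $S_e$ has one element, every basis vector is covered, and no vector of positive weight is covered twice. It remains to show that the number of such terms is $\Col_H(Y)$ modulo $2$.

\emph{Counting the terms.} The vectors $\rho_j$ are always covered, by the monomials of the first $r$ pendant edges. The vectors $z_i$ must be partitioned into tight singletons and pairs, independently of all other choices. These partitions are the involutions in the expansion of $\det(\ip{z_i}{z_j})$. Every other permutation cancels with its inverse modulo $2$. So the number of partitions is odd, by (F2).

Call a leg $\alpha$ \emph{used} if a chosen monomial covers $a_\alpha$. If $\alpha$ is unused, then $\{a_\alpha,b_\alpha\}\in\mathcal F$. If $\alpha$ is used, then $b_\alpha$ must be covered by the triple of its gadget, which forces the other two legs to be used. Thus every gadget has zero or three used legs, and in either case its cover is unique. Each of the three edges at a vertex $i$ uses one leg $(i,s,e)$, so all three choose the same $s=:\phi(i)$. The admissible choices of monomials are therefore exactly the maps $\phi$ with $\prod_eY_e[\phi|_e]=1$.
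\end{proof}

\section{Constructing Frames}\label{sec:frames}
We need frames for both parities of $r$. The reason appears in Section~\ref{sec:list}, where we apply Lemma~\ref{lem:trace}.

\begin{proposition}\label{prop:frames}
For each ensemble and each $\eta>0$, there are a constant $r_0$ and a deterministic polynomial-time algorithm that reads only $(A,M)$ and has the following property. For large $n$, with probability at least $1-\eta$ over $C$, it outputs an $r$-frame and an $(r+1)$-frame for some $r<r_0$.
\end{proposition}

\subsection{Application 1: IQP Circuits}
\begin{proof}[Proof of Proposition~\ref{prop:frames} for $\IQP$]
Here $M$ is a uniform symmetric matrix, and (F4) is automatic. Reserve a coordinate $i_g$ for each gadget. For each leg $\alpha$, reserve a coordinate $j_\alpha$ and a block $B_\alpha$ of $8\mu+2$ coordinates. At least $n/2$ coordinates remain, and we call them \emph{spare}. Let $\mathbf e_i$ denote the $i$-th unit vector, and put $a_\alpha=\mathbf e_{j_\alpha}$.

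We construct the $b_\alpha$ one at a time. Outside $B_\alpha$, the vector $b_\alpha$ equals $\mathbf e_{i_g}$ if $\alpha\in\{(g,1),(g,2)\}$, and it is zero if $\alpha=(g,3)$. Its first coordinate in $B_\alpha$ is $1$. We choose the other $8\mu+1$ coordinates to solve
\[
\ip{\mathbf e_{i_g}}{b_\alpha}=[\alpha=(g,3)],\qquad\ip{a_\beta}{b_\alpha}=[\alpha=\beta],\qquad\ip{b_{\beta'}}{b_\alpha}=0,\qquad\ip{b_\alpha}{b_\alpha}=0
\]
for all gadgets $g$, all legs $\beta$, and all earlier legs $\beta'$. The last equation is linear, since $\ip{x}{x}=\sum_iM_{ii}x_i$. So there are at most $7\mu+1$ affine equations.

The vectors $\mathbf e_{i_g}$, $a_\beta$, and $b_{\beta'}$ are linearly independent and vanish on $B_\alpha$. They do not depend on any entry of $M$ in a column of $B_\alpha$. Hence the coefficient vectors of the equations are independent and uniform. The system is solvable except with probability $2^{-\mu}$.

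The supports of two distinct vectors $b_\alpha,b_\beta$ meet only when $\{\alpha,\beta\}=\{(g,1),(g,2)\}$, and then only in $i_g$. So $\tau$ vanishes on distinct triples, except that
\[
\tau(b_{(g,1)},b_{(g,2)},b_\gamma)=(Mb_\gamma)_{i_g}=[\gamma=(g,3)].
\]
This is (F3).

Let $S$ be the span of all $a_\alpha$ and $b_\alpha$. Their Gram matrix has the nonsingular form $\left(\begin{smallmatrix}*&I\\I&0\end{smallmatrix}\right)$. Thus $\F_2^n=S\oplus S^\perp$, and the radical of $S^\perp$ is $\ker M$. Let the $\rho_j$ be a basis of $\ker M$, and let the $z_i$ be a basis of a complement $S'$ of $\ker M$ in $S^\perp$. This is an $r$-frame with $r=\dim\ker M$. Since $Mx$ is uniform for each $x\ne0$, Markov's inequality gives $\Pr[r\ge r_0]\le1/(2^{r_0}-1)$.

Suppose that some $x\in S'$ has $\ip xx=1$. Then we add $x$ to the $\rho_j$ and replace the $z_i$ by a basis of $S'\cap x^\perp$. This is an $(r+1)$-frame. If no such $x$ exists, the diagonal of $M$ annihilates $S^\perp$, so it equals $Mf$ for some $f\in S$. On the spare coordinates, the diagonal is uniform and independent of all the vectors $Mf$. This event therefore has probability at most $2^{6\mu-n/2}$.
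\end{proof}

\subsection{Application 2: Clifford+\texorpdfstring{$T$}{T} Circuits}
We first show that $A$ is defined by few parity checks, and that these are well spread over the first layer.

\begin{lemma}\label{lem:checks}
Fix $\kappa_0$. With probability at least $1-2^{-\kappa_0}-o(1)$, the vector $\amp$ is nonzero and $A=\ker K$ for a matrix $K$ with $\kappa\le\kappa_0$ independent rows. Moreover, every vector of $\F_2^\kappa$ occurs at least $h/2^{\kappa+1}$ times among the first-layer columns of $K$.
\end{lemma}
\begin{proof}
For $u=(u_1,\dots,u_L)\in(\F_2^h)^L$, put $\Sigma(u)=\sum_\xi(-1)^{u\cdot\xi}|\amp(\xi)|^2$. Let $\mathsf Z^{u_l}$ be the product of the Pauli operators $\mathsf Z_i$ selected by $u_l$. For a Pauli operator $P$, the sum $\sum_{\xi_l}(-1)^{u_l\cdot\xi_l}\Pi_{\xi_l}P\Pi_{\xi_l}$ is $\mathsf Z^{u_l}P$ if $P$ commutes with $\mathsf Z_1,\dots,\mathsf Z_h$. Otherwise it is zero.

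A \emph{flow with label $u$} is a sequence $P_0,\dots,P_L$ of Pauli operators, up to phase, with the following properties. The operators $P_0$ and $V_LP_LV_L^\dagger$ are diagonal. For $l\ge1$, the operator $V_{l-1}P_{l-1}V_{l-1}^\dagger$ commutes with $\mathsf Z_1,\dots,\mathsf Z_h$, and $P_l=\mathsf Z^{u_l}V_{l-1}P_{l-1}V_{l-1}^\dagger$. Expanding $|0^n\rangle\langle0^n|$ in Pauli operators shows that $2^n\Sigma(u)$ is a sum of one sign for each flow with label $u$. The \emph{trivial} flow consists of identities, and a \emph{full} flow contains no identity.

If $P_l\ne I$, then $V_lP_lV_l^\dagger$ is a uniform nonidentity Pauli operator. It commutes with $\mathsf Z_1,\dots,\mathsf Z_h$ with probability at most $2^{-h}$, and it is diagonal with probability at most $2^{-n}$. It has the form $\mathsf Z^{u_{l+1}}$ with probability at most $2^{h-2n}$. For each fixed $u_1$, the expected number of full flows is therefore at most
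\[
2^n\cdot2^{h(L-1)}\cdot2^{-hL}\cdot2^{-n}=2^{-h}.
\]

A flow that is neither trivial nor full has a maximal run $P_s,\dots,P_t$ of nonidentity operators with $s>0$ or $t<L$. If $s>0$, there are at most $2^h$ choices of $P_s$ instead of $2^n$. If $t<L$, the last step has probability at most $2^{h-2n}$ instead of $2^{-n}$. So the expected number of such runs is at most $(L+1)^22^{h-n}=o(1)$.

Call $u_1$ \emph{balanced} if $|\E_{i\in[h]}(-1)^{u_{1,i}}|\le2^{-\kappa_0-1}$. All but an $o(1)$ fraction of $\F_2^h$ is balanced. Hence, with the stated probability, there are fewer than $2^{\kappa_0}$ nontrivial flows, and each of them has a balanced $u_1$.

In that case only the trivial flow has label $0$. So $\Sigma(0)=2^{-n}$, and $\amp$ is nonzero. Every nonzero $u\in A^\perp$ satisfies $|\Sigma(u)|=\Sigma(0)$, and so it is the label of a nontrivial flow. Thus $\kappa\le\kappa_0$, and every nonzero vector in the row space of $K$ is balanced on the first layer. By Fourier inversion, every vector of $\F_2^\kappa$ makes up at least a $2^{-\kappa}(1-2^\kappa2^{-\kappa_0-1})\ge2^{-\kappa-1}$ fraction of the first-layer columns.
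\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames} for $\CT$]
Choose $\kappa_0$ with $2^{-\kappa_0}<\eta$, and assume the conclusion of Lemma~\ref{lem:checks}. Since $M=I$, the form $\ip\cdot\cdot$ is the dot product, and $\tau(f,f',f'')=\sum_pf_pf'_pf''_p$.

Give each gadget $g$ seven first-layer coordinates whose columns in $K$ are zero. Label them by the nonzero vectors of $\F_2^3$. Let $b_{(g,t)}$ be the indicator of the labels whose $t$-th bit is $1$. Let $a_{(g,t)}$ be the indicator of the $t$-th unit label. The three vectors $b_{(g,t)}$ have weight $4$, pairwise intersections of size $2$, and a common intersection of size $1$. This gives (F3) and the conditions of (F1) on the $a_\alpha$ and $b_\alpha$.

The matrices $xx^\top$, for $x\in\F_2^\kappa$ of weight one or two, span the symmetric matrices. So there is a set $R$ of at most $\kappa(\kappa+1)/2$ first-layer coordinates outside the gadgets whose columns $K_j$ satisfy
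\[
KK^\top+\sum_{j\in R}K_jK_j^\top=I.
\]
In other words, deleting these columns leaves a matrix with orthonormal rows. Its kernel is $A'=\{x\in A:x_R=0\}$. Hence $A'$ is nondegenerate, and $\dim A'=\nu-|R|$.

The span of the $a_\alpha$ and $b_\alpha$ is a nondegenerate subspace of $A'$. Let the $z_i$ be a basis of its orthogonal complement in $A'$. Then (F1) and (F2) hold. For $j\in R$, choose $\rho_j\in A$ that is $1$ at $j$, zero on the rest of $R$, and zero on all gadgets. Now $\lambda_j=x_j$ and $y_\alpha=b_\alpha\cdot x$, which gives (F4). We have built an $|R|$-frame. Adding to $R$ one unused first-layer coordinate with a zero column gives an $(|R|+1)$-frame in the same way.
\end{proof}

\section{List Decoding from a Constant Fraction of Circuits}\label{sec:list}
Fix an ensemble, $k\ge4$, and $\epsilon>0$. In this section, constants may depend on $k$ and $\epsilon$, but the exponents of running times do not. Our goal is the following.

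\begin{proposition}\label{prop:list}
There is a randomized $\poly(m)$-time algorithm with the following property for large $m$. It receives $\Lambda\le\sqrt m$ instances $X^{(1)},\dots,X^{(\Lambda)}$ of $\Col_{K_k}$ over $\F_2$, each of size at most $m$, and it has access to an $\epsilon$-correct oracle. It outputs a list of $\poly(\Lambda,\log m)$ vectors that, with probability $1-1/m$, contains
\[
s=\bigl(\Col_{K_k}(X^{(1)}),\dots,\Col_{K_k}(X^{(\Lambda)})\bigr).
\]
\end{proposition}

\subsection{A Family of Twists}\label{sec:family}
Apply Proposition~\ref{prop:frames} with $\eta=\epsilon/4$. For $r\le r_0$, let $\Good_r$ be the set of circuits on which its algorithm succeeds and one of the two outputs is an $r$-frame. Both $\Good_r$ and this frame are invariant under twists.

Fix $r\le r_0$ and $\ell\ge r$. Let $H=H_{k,\ell}$, and let $d$ be its number of edges. The exponent in Theorem~\ref{thm:digit} is
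\[
D_\ell=4k(k-1)+6\ell-r .
\]
Let $Y^{(1)},\dots,Y^{(\Theta)}$ be instances of $\Col_H$ whose sizes sum to at most $\mu/|V(H)|$. For $c=(c_e)_{e\in E(H)}$ with $c_e\in\F_2^\Theta$, let $Y(c)$ be the block-diagonal instance whose $\beta$-th block has the arrays $c_{e,\beta}Y^{(\beta)}_e$. Since $H$ is connected,
\[
G(c):=\Col_H(Y(c))=\sum_{\beta=1}^\Theta\Col_H(Y^{(\beta)})\prod_ec_{e,\beta}.
\]

For $C\in\Good_r$, form the polynomials $q_e$ for $Y(c)$, and let $C(c)$ be the twist of $C$ by $q_{E(H)}$. Theorem~\ref{thm:digit} gives
\begin{equation}\label{eq:split}
\Zh(C(c))=B+\Delta,\qquad B=-\sum_{I\subsetneq E(H)}(-1)^{d-|I|}\Zh(C^{q_I}),
\end{equation}
where $\val\Delta\ge D_\ell$, with equality if and only if $G(c)=1$. We use three further facts.
\begin{enumerate}
\item[(a)] For fixed $c$, the map $C\mapsto C(c)$ permutes $\Good_r$, because it translates each orbit by a fixed twist. Hence it preserves the distribution.
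\item[(b)] The polynomial $q_e$ depends on $c$ only through $c_e$. So for fixed $C$ and any additive character $\chi'$ of $\Gamma_t:=\Z[\omega]/(\varpi^t)$, we can write $\chi'(B)=\prod_eu_e(c)$ as in Lemma~\ref{lem:cs}.
\item[(c)] $G$ is linear in each $c_e$. Hence $\sum_\iota G(c^\iota)=G(c^0+c^1)$.
\end{enumerate}

\subsection{Amplitudes Rarely Have Large Valuation}
\begin{lemma}\label{lem:tail}
There is a constant $J$ such that $\Pr[C\in\bigcup_r\Good_r\text{ and }\val\Zh(C)>J]\le\epsilon/4$ for large $n$.
\end{lemma}
\begin{proof}
Fix $r$ and $\ell\ge r$, and put $D=D_\ell$. Let $f(t)=\Pr[C\in\Good_r,\ \val\Zh(C)\ge t]$. Take $\Theta=\lfloor\mu/|V(H)|\rfloor$ copies of the all-ones instance of size one. Then $\E_c(-1)^{G(c)}=(1-2^{1-d})^\Theta=o(1)$.

Let $\psi(y)$ be $1$ if $\val y>D$, be $-1$ if $\val y=D$, and be $0$ otherwise. By \eqref{eq:split}, we have $\psi(\Zh(C(c)))=(-1)^{G(c)}\psi(B)$. By (a),
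\[
2f(D+1)-f(D)=\E_{C,c}\bigl[\mathbf 1_{\Good_r}(C)\,(-1)^{G(c)}\psi(B)\bigr].
\]
Expand $\psi$ in the constantly many characters of $\Gamma_{D+1}$. By (b), (c), and Lemma~\ref{lem:cs} with $F=(-1)^G$, each character contributes at most $(\E_c(-1)^{G(c)})^{1/2^d}=o(1)$ in absolute value. So $f(D_\ell+1)\le f(D_\ell)/2+o(1)$. Apply this for enough consecutive values of $\ell$, and sum over $r\le r_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:list}}
Set $n=m^6$, so that $\mu=m^2$. Put $P(C)=|\Zh(C)|^2$. Let $O(C)$ be the answer of the oracle multiplied by $2^E(2-\sqrt2)^{-\nu}$. If this is not an element of $\Z[\sqrt2]$ of the permitted bit length, set $O(C)=0$. A correct answer gives $O(C)=P(C)$. All probabilities below include the coins of the oracle.

\paragraph*{Step 1: Find a digit that the oracle predicts.}
By Proposition~\ref{prop:frames} and Lemma~\ref{lem:tail}, with probability at least $\epsilon/2$ the oracle is correct, both frames are found, and $\val\Zh(C)\le J$. The two frames have values of $r$ of opposite parity. So there are $r\le r_0$ and $j\le J$, with $r+j$ odd, such that
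\[
f(t):=\Pr\bigl[C\in\Good_r,\ \val\Zh(C)=j,\ \val(O(C)-P(C))\ge t\bigr]
\]
is at least $\epsilon':=\epsilon/(2(J+1)(r_0+1))$ for every $t$.

Let $t_\ell=D_\ell+j+1$. This number is even, and $t_{\ell+1}=t_\ell+6$. The function $f$ is nonincreasing, with values in $[\epsilon',1]$. Hence some $\ell$ in a range of length $O(\log(1/\epsilon'))$, starting at $r_0+J$, satisfies $f(t_\ell+2)\ge\frac34f(t_\ell)$. Fix this $\ell$, and write $t=t_\ell$ and $D=D_\ell$. Note that $D\ge j+3$.

Let $\psi(y)$ be $1$ if $\val y\ge t+2$, be $-1$ if $\val y=t$, and be $0$ otherwise. Elements of $\Z[\sqrt2]$ never have the odd valuation $t+1$. Therefore
\begin{equation}\label{eq:bias}
\E_C\bigl[\mathbf 1_{\Good_r}(C)\,\mathbf 1[\val\Zh(C)=j]\,\psi(O(C)-P(C))\bigr]=2f(t+2)-f(t)\ge\epsilon'/2 .
\end{equation}
For the same reason, $\psi(y-y')=\psi(y)\psi(y')$ whenever $y,y'\in\Z[\sqrt2]$ and $\val y'\ge t$.

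\paragraph*{Step 2: Express the digit through the colorful count.}
Convert each $X^{(\tau)}$ to an instance of $\Col_H$. Take $R$ copies of each as the blocks in Section~\ref{sec:family}, where $R=O(\log(\Lambda+1))$ is fixed in Step 4. The total size is at most $m\Lambda R\le\mu/|V(H)|$ for large $m$.

In \eqref{eq:split} we have $\val\Delta\ge D>j$. So $\val\Zh(C(c))=j$ if and only if $\val B=j$. In that case, consider
\[
P(C(c))-|B|^2=(\Delta\bar B+\bar\Delta B)+|\Delta|^2 .
\]
The last term has valuation at least $2D\ge t+2$. If $G(c)=1$, then $\Delta\bar B$ has the odd valuation $D+j=t-1$. By Lemma~\ref{lem:trace}, the right-hand side then has valuation exactly $t$. If $G(c)=0$, then $\val(\Delta\bar B)\ge t$, and the same lemma gives valuation at least $t+2$. Thus $\psi(P(C(c))-|B|^2)=(-1)^{G(c)}$. By (a) and \eqref{eq:bias},
\[
\E_{C,c}\bigl[\mathbf 1_{\Good_r}(C)\,(-1)^{G(c)}\,\Phi(O(C(c)),B)\bigr]\ge\epsilon'/2,
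\qquad\text{where }\Phi(o,b)=\mathbf 1[\val b=j]\,\psi(o-|b|^2).
\]

\paragraph*{Step 3: Remove the unknown term $B$.}
The function $\Phi$ is bounded by $1$, and it depends only on its arguments modulo $\varpi^{t+2}$. Expand it in the characters of $\Gamma_{t+2}\times\Gamma_{t+2}$. We obtain characters $\chi,\chi'$ such that
\[
\Bigl|\E_{C,c}\bigl[\mathbf 1_{\Good_r}(C)\,(-1)^{G(c)}\,\chi(O(C(c)))\,\chi'(B)\bigr]\Bigr|\ge\gamma_0:=\frac{\epsilon'}{2|\Gamma_{t+2}|^2}.
\]
For each $C\in\Good_r$, apply Lemma~\ref{lem:cs} and (b) to $F(c)=(-1)^{G(c)}\E[\chi(O(C(c)))]$. Then average over $C$ using Jensen's inequality, and apply (c). We get
\begin{equation}\label{eq:corr}
\E_c\bigl[W_0(c)(-1)^{G(c)}\bigr]\ge\gamma:=\gamma_0^{2^d},
\end{equation}
where $W_0(c)$ is the mean of the following experiment. Sample $C$ and $c^0$, and put $c^1=c^0+c$. If $C\notin\Good_r$, output $0$. Otherwise make $2^d$ independent oracle calls and output
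\[
\operatorname{Re}\prod_\iota\mathcal C^{|\iota|}\chi\bigl(O(C(c^\iota))\bigr).
\]
This experiment runs in polynomial time, and it does not need $B$.

\paragraph*{Step 4: Decode.}
Let $g_\tau(c)$ be the sum of $\prod_ec_{e,\beta}$ over the $R$ blocks $\beta$ that hold copies of $X^{(\tau)}$. Then $G(c)=s\cdot g(c)$. The bits $g_1(c),\dots,g_\Lambda(c)$ are independent, and each has bias $(1-2^{1-d})^R$. Choose the least $R$ with $\Lambda(1-2^{1-d})^R\le\gamma/2$.

Put $W(y)=\E[W_0(c)\mid g(c)=y]$. We can sample $c$ given $g(c)=y$ by rejection, separately for each $\tau$. The distribution of $g(c)$ is within total variation distance $\gamma/4$ of uniform. So \eqref{eq:corr} gives $\E_y[W(y)(-1)^{s\cdot y}]\ge\gamma/2$ for uniform $y$. Lemma~\ref{lem:gl} now produces a list that contains $s$ with probability $1-1/m$.

The algorithm does not know $r$, $j$, $\ell$, or $\chi$. There are only constantly many possibilities, so it tries them all and outputs the union of the lists. \qed

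\section{Selector and Proofs of the Main Results}\label{sec:selector}
\subsection{Proof of Theorem~\ref{thm:main}}
Pad the input graph with isolated vertices so that $m=2^\lambda$. For $i<i'$, let $X_{\{i,i'\}}[s,s']=1$ if $s<s'$ and $\{s,s'\}$ is an edge, and let it be $0$ otherwise. Then $\Col_{K_k}(X)$ is the parity of the number of $k$-cliques. We show how to evaluate $\Col_{K_k}$ over the field $\F=\F_{2^\lambda}=\F_2[\vartheta]$.

\paragraph*{Binary Expansion.}
Write $X_e=\sum_{l<\lambda}\vartheta^lX_e^{(l)}$, where the arrays $X_e^{(l)}$ are binary. By multilinearity,
\[
\Col_{K_k}(X)=\sum_{(l_e)_e}\vartheta^{\sum_el_e}\,\Col_{K_k}\bigl((X_e^{(l_e)})_e\bigr).
\]
So one evaluation over $\F$ is determined by $\lambda^{\binom k2}$ evaluations over $\F_2$.

\paragraph*{Downward Reducibility.}
Let $X$ have size $m'\ge2$, where $m'$ is a power of two. Split each of the $k$ color classes into halves. Then $\Col_{K_k}(X)$ is the sum of the values of $2^k$ instances of size $m'/2$. Choose distinct points $\zeta_1,\dots,\zeta_{2^k}\in\F$. Let $\widetilde X(\zeta)$ be the curve of degree less than $2^k$ that passes through these instances at these points. The polynomial $\Psi(\zeta)=\Col_{K_k}(\widetilde X(\zeta))$ has degree at most $\delta=\binom k22^k$, and
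\[
\Col_{K_k}(X)=\sum_i\Psi(\zeta_i).
\]

\paragraph*{The Algorithm.}
An instance of size one is evaluated directly. Given a larger instance $X$, proceed as follows.
\begin{enumerate}
\item The polynomial $\Psi$ is determined by $\delta+1$ of its values, and hence by $(\delta+1)\lambda^{\binom k2}=\polylog(m)$ binary instances. Apply Proposition~\ref{prop:list} to these instances, with the original value of $m$. Convert its output into a list of $\polylog(m)$ polynomials of degree at most $\delta$.
\item Choose a uniform $\zeta\in\F$, and compute $\Psi(\zeta)=\Col_{K_k}(\widetilde X(\zeta))$ by one recursive call.
\item Take any polynomial $\Psi'$ in the list with $\Psi'(\zeta)=\Psi(\zeta)$, and output $\sum_i\Psi'(\zeta_i)$.
\end{enumerate}
The list contains $\Psi$ except with probability $1/m$. Each other polynomial in it agrees with $\Psi$ at $\zeta$ with probability at most $\delta/m$. The recursion has $\lambda$ levels, so the total error probability is $\polylog(m)/m$. The running time is a polynomial in $m$ whose exponent depends only on the ensemble. \qed

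\subsection{Proof of Theorem~\ref{thm:ct}}
The argument applies to both ensembles. Suppose that an $\epsilon$-correct oracle is computable in randomized polynomial time. By Theorem~\ref{thm:main}, there is a constant $c'$ such that, for every $k$, the parity of the number of $k$-cliques is computable in randomized time $O(m^{c'})$.

Delete each edge of a graph independently with probability $1/2$. The parity is a multilinear polynomial of degree $\binom k2$ in the indicators of the surviving edges. It is nonzero as a polynomial if and only if the graph has a $k$-clique. In that case it takes the value $1$ with probability at least $2^{-\binom k2}$. Hence $k$-cliques can be detected in randomized time $O(m^{c'})$ for every $k$. By the reduction of Chen, Huang, Kanj, and Xia \cite{CHKX06}, this refutes the randomized ETH. \qed

\subsection{Proof of Theorem~\ref{thm:iqp}}
By the previous proof, it suffices to turn the estimates into an $(\epsilon/2)$-correct oracle. Let $y=4^np(C)=|Z(C)|^2$. Since $\val Z(C)\ge n$, the number $y$ lies in the ideal $(\sqrt2)^n\Z[\sqrt2]$.

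Let $y\mapsto y^\sigma$ be the automorphism $\omega\mapsto\omega^5$, which sends $\sqrt2$ to $-\sqrt2$. Then $y^\sigma=|\sum_x\omega^{5Q(x)}|^2$. Averaging over $v$ removes the cross terms, so $\E[y^\sigma]=2^n$. By Markov's inequality, with probability at least $\epsilon/2$ we both know $y$ to additive error $\epsilon/5$ and have $0\le y^\sigma\le2^{n+1}/\epsilon$.

At most one element of the ideal satisfies these two conditions. Indeed, the difference $u$ of two such elements has
\[
|u\,u^\sigma|\le\frac{2\epsilon}5\cdot\frac{2^{n+1}}\epsilon=\frac45\cdot2^n,
\]
while a nonzero element of the ideal has norm at least $2^n$ in absolute value. Finding $y$ is an integer program in two variables, which is solvable in polynomial time \cite{Len83}. The factor $4/5$ leaves room to replace $\sqrt2$ by a rational approximation with $O(n)$ bits. \qed

\begin{thebibliography}{DHKL20}\small
\bibitem[AA13]{AA13} S.~Aaronson and A.~Arkhipov. The computational complexity of linear optics. \emph{Theory Comput.} 9, 2013.
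\bibitem[AG04]{AG04} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer circuits. \emph{Phys. Rev. A} 70, 2004.
\bibitem[Ax64]{Ax64} J.~Ax. Zeroes of polynomials over finite fields. \emph{Amer. J. Math.} 86, 1964.
\bibitem[BBB19]{BBB19} E.~Boix-Adser\`a, M.~Brennan, and G.~Bresler. The average-case complexity of counting cliques in Erd\H{o}s--R\'enyi hypergraphs. FOCS 2019.
\bibitem[BDFH24]{BDFH24} A.~Bouland, I.~Datta, B.~Fefferman, and F.~Hern\'andez. Exponential improvements to the average-case hardness of BosonSampling. arXiv:2411.04566.
\bibitem[BFLL21]{BFLL21} A.~Bouland, B.~Fefferman, Z.~Landau, and Y.~Liu. Noise and the frontier of quantum supremacy. FOCS 2021.
\bibitem[BFNV19]{BFNV19} A.~Bouland, B.~Fefferman, C.~Nirkhe, and U.~Vazirani. On the complexity and verification of quantum random circuit sampling. \emph{Nature Phys.} 15, 2019.
\bibitem[BMS16]{BMS16} M.~Bremner, A.~Montanaro, and D.~Shepherd. Average-case complexity versus approximate simulation of commuting quantum computations. \emph{Phys. Rev. Lett.} 117, 2016.
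\bibitem[BNS92]{BNS92} L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.} 45, 1992.
\bibitem[CH17]{CH17} E.~Campbell and M.~Howard. Unified framework for magic state distillation and multiqubit gate synthesis with reduced resource cost. \emph{Phys. Rev. A} 95, 2017.
\bibitem[CHKX06]{CHKX06} J.~Chen, X.~Huang, I.~Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem[CMS26]{CMS26} G.~Couteau, N.~Melissaris, and T.~R.~Sajith. Hardness self-amplification in linear algebra and fine-grained cryptography. arXiv:2611.04680.
\bibitem[CX15]{CX15} R.~Curticapean and M.~Xia. Parameterizing the permanent: genus, apices, minors, evaluation mod $2^k$. FOCS 2015.
\bibitem[DD03]{DD03} J.~Dehaene and B.~De Moor. Clifford group, stabilizer states, and linear and quadratic operations over GF(2). \emph{Phys. Rev. A} 68, 2003.
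\bibitem[DHKL20]{DHKL20} A.~Dalzell, A.~Harrow, D.~Koh, and R.~La Placa. How many qubits are needed for quantum computational supremacy? \emph{Quantum} 4, 2020.
\bibitem[GL89]{GL89} O.~Goldreich and L.~Levin. A hard-core predicate for all one-way functions. STOC 1989.
\bibitem[GR18]{GR18} O.~Goldreich and G.~Rothblum. Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems. FOCS 2018.
\bibitem[HE23]{HE23} D.~Hangleiter and J.~Eisert. Computational advantage of quantum random sampling. \emph{Rev. Mod. Phys.} 95, 2023.
\bibitem[HHB+20]{HHB20} J.~Haferkamp, D.~Hangleiter, A.~Bouland, B.~Fefferman, J.~Eisert, and J.~Bermejo-Vega. Closing gaps of a quantum advantage with short-time Hamiltonian dynamics. \emph{Phys. Rev. Lett.} 125, 2020.
\bibitem[HS21]{HS21} S.~Hirahara and N.~Shimizu. Nearly optimal average-case complexity of counting bicliques under SETH. SODA 2021. arXiv:2010.05822.
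\bibitem[HS23]{HS23} S.~Hirahara and N.~Shimizu. Hardness self-amplification: simplified, optimized, and unified. STOC 2023.
\bibitem[KMM21]{KMM21} Y.~Kondo, R.~Mori, and R.~Movassagh. Quantum supremacy and hardness of estimating output probabilities of quantum circuits. FOCS 2021.
\bibitem[Kro22]{Kro22} H.~Krovi. Average-case hardness of estimating probabilities of random quantum circuits with a linear scaling in the error exponent. arXiv:2206.05642.
\bibitem[KS14]{KS14} R.~Koenig and J.~Smolin. How to efficiently select an arbitrary Clifford group element. \emph{J. Math. Phys.} 55, 2014.
\bibitem[Len83]{Len83} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem[LFKN92]{LFKN92} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39, 1992.
\bibitem[Mar+26]{Mar26} S.~Martiel et al. Sampling hard circuits with verifiably high fidelity. arXiv:2607.25941.
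\bibitem[MK26]{MK26} N.~Mathur and I.~Kerenidis. Logarithmic-depth fermion sampling: anticoncentration and average-case hardness. arXiv:2609.40100.
\bibitem[Mov23]{Mov23} R.~Movassagh. The hardness of random quantum circuits. \emph{Nature Phys.} 19, 2023.
\bibitem[VW08]{VW08} E.~Viola and A.~Wigderson. Norms, XOR lemmas, and lower bounds for polynomials and protocols. \emph{Theory Comput.} 4, 2008.
\end{thebibliography}
\end{document}
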